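\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\re}{\operatorname{Re}}

\title{Optimal Sample Complexity of Blind Sparse Spikes Deconvolution via Atomic Norm Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many instruments observe a few point sources through a point spread function that is itself unknown. When this function lies in a known random subspace of dimension $L$ and coherence $\mu$, Chi's convex program AtomicLift recovers $K$ separated spikes from $N\gtrsim\mu K^2L^2\log^2(N/\delta)$ Fourier samples with probability $1-\delta$. We prove that $N\gtrsim\mu KL\log(N/\delta)$ samples suffice, with no randomness in the amplitudes or in the orientation of the point spread function. For $K\ge2$ and $\mu L\ge2$ we show that this is optimal up to a numerical constant, including the logarithm. The locations need only be resolvable with a known point spread function at a slightly smaller bandwidth. For sub-Gaussian subspaces the bound improves to $K(L+\log(K/\delta))$, and in the Rademacher case no algorithm can do better. The proof builds an exact dual certificate by a martingale that reveals the subspace one row at a time.
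\end{abstract}

\section{Introduction}

A radar receiver, a microscope or an electrode records point sources only after they have been blurred by a point spread function (PSF). If the PSF is known, total variation minimization locates well-separated sources exactly \cite{CFG,FG}. If it is unknown, the data are bilinear in the unknowns. Ahmed, Recht and Romberg \cite{ARR} treated such problems by confining the unknowns to subspaces and lifting them to a matrix, in which the data are linear.

Chi \cite{Chi} combined these ideas in a convex program called AtomicLift. There, $N=4M+1$ Fourier samples are observed, the $K$ spikes have separation $\Delta\ge1/M$, and the PSF lies in the range of an $N\times L$ matrix with i.i.d.\ isotropic rows of coherence $\mu$. The main theorem of \cite{Chi} gives exact recovery with probability $1-\delta$ when
\begin{equation}\label{chi}
M\ge C\mu K^2L^2\log^2(M/\delta).
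\end{equation}
That paper closes with two questions. Is the true order $KL$, as its experiments suggest? Can another algorithm approach the $K+L$ degrees of freedom?

\subsection{Our Contributions}

We determine the sample complexity of AtomicLift in this model. Theorem~\ref{main} replaces \eqref{chi} by
\[
N\ge C\mu KL\log(N/\delta)
\]
under weaker hypotheses, and Theorem~\ref{converse} gives a lower bound of the same order. For sub-Gaussian subspaces the logarithm becomes additive, so $O(KL)$ samples suffice whenever $L\ge\log(K/\delta)$. The second question has a negative answer in the worst case: whatever the subspace, every algorithm needs more than $K(L-1)$ samples.

We also show that any set of locations that can be resolved with a known PSF can be resolved blindly, given an arbitrarily small relative increase of the bandwidth. In particular, $\Delta\ge0.64/M$ is enough.

The upper bound has two ingredients. The first is a deterministic lemma that turns bounded interpolation of signs into a localized certificate with quadratic decay. The second is an elimination procedure that moves the Fourier coefficients of this certificate, one at a time, onto the lines allowed by the measurements. Each step keeps the interpolation conditions exactly and has conditional mean zero.

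\subsection{Comparisons with Related Work}

Yang, Tang and Wakin \cite{YTW} allow a different PSF at each spike and obtain the bound $\mu KL\log(MKL/\delta)\log^2(ML/\delta)$ for the same program. They assume that the $K$ orientations are independent and uniform on the sphere, which excludes a common PSF, and they suspect that this assumption is unnecessary. Remark~\ref{nonstat} confirms this. Chen, Gao, Mao and Wei \cite{CGMW} handle deterministic orientations with order $\mu KL\log^4(NL)$ samples, using a different program based on Hankel matrices. Their separation, about $2/N$, is smaller than our explicit value of about $2.56/N$.

The case $L=1$ contains compressed sensing off the grid. If each sample is kept with probability $p$, Theorem~\ref{main} requires $pN\gtrsim K\log(N/\delta)$ for arbitrary signs, matching the on-grid result of Cand\`es, Romberg and Tao \cite{CRT}. Tang et al.\ \cite{TBSR} need random signs and at least order $K\log(K/\delta)\log(N/\delta)$ samples. Poon, Keriven and Peyr\'e \cite{PKP} remove the random signs for i.i.d.\ frequencies, with order $K(\log K\log(K/\delta)+\log(N/\delta))$ samples.

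Several of our tools have predecessors. Interpolating values and derivatives comes from \cite{CFG}. Correcting a certificate with fresh randomness is the idea of the golfing scheme \cite{Gross,CP}, which is used in \cite{CGMW,PKP} and was recently sharpened for coded diffraction in \cite{HL}. Our procedure uses no batches and is closer in spirit to the martingale analysis of Gaussian elimination by Kyng and Sachdeva \cite{KS}. The lower bounds combine the Dirac comb obstruction of \cite{CRT,CP} with a variant of the classical Riesz product.

\subsection{Paper Organization}

Section~\ref{setup} sets up the problem and states the results. Sections~\ref{upper} and~\ref{lower} prove the upper and lower bounds, and Section~\ref{concl} lists what remains open. Supporting proofs are in the appendices.

We write $\mathbb T=\mathbb R/\mathbb Z$, $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and $e_n(\tau)=e(n\tau)$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $(\cdot)^H$ the adjoint. A polynomial of degree at most $d$ is a function $R=\sum_{|n|\le d}\hat R(n)e_n$, with scalar or vector coefficients. Its $L^1$ and $L^\infty$ norms on $\mathbb T$ are $\|R\|_1$ and $\|R\|_\infty$. Bernstein's inequality states that $\|R'\|_\infty\le2\pi d\|R\|_\infty$. The Fej\'er kernel $\Phi_r=\sum_{|n|<r}(1-|n|/r)e_n$ has integral one and satisfies
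\begin{equation}\label{fejer}
0\le\Phi_r(t)\le\min\{r,\,1/(4rt^2)\},\qquad |t|\le1/2.
\end{equation}

\section{AtomicLift and Its Sample Complexity}\label{setup}

\subsection{Problem Formulation}

The spikes have distinct locations $T=\{\tau_1,\dots,\tau_K\}\subset\mathbb T$ and nonzero amplitudes $a_k\in\C$. Let $\Delta$ be the smallest distance between two locations. With $N=4M+1$, we observe
\[
y_n=(b_n^Hh)\,x_n,\qquad x_n=\sum_{k=1}^Ka_ke(-n\tau_k),\qquad |n|\le2M.
\]
The vectors $b_n^H$ are the rows of a known matrix $B\in\C^{N\times L}$, and $h\in\C^L\setminus\{0\}$ is unknown. Our $b_n$ is the complex conjugate of that in \cite{Chi}, which affects no hypothesis.

\subsection{AtomicLift}

For a $\C^L$-valued measure $\nu$ on $\mathbb T$, put $\hat\nu(n)=\int e_{-n}\,d\nu$, and let $Z(\nu)$ be the matrix with rows $\hat\nu(n)^T$, $|n|\le2M$. Up to a normalizing factor, the atomic norm of \cite{Chi} is
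\[
\|Z\|_{\mathcal A}=\min\{\|\nu\|_{\TV}:Z(\nu)=Z\}.
\]
AtomicLift minimizes this norm subject to the data. Equivalently, it solves
\begin{equation}\label{prog}
\min_\nu\|\nu\|_{\TV}\quad\text{s.t.}\quad b_n^H\hat\nu(n)=y_n,\quad |n|\le2M.
\end{equation}
The true measure is $\nu^\star=\sum_ka_kh\,\delta_{\tau_k}$, and $Z^\star=Z(\nu^\star)=xh^T$. We say that AtomicLift \emph{succeeds} if $\nu^\star$ is the unique solution of \eqref{prog}. Then $Z^\star$ is the unique minimizer of the atomic norm, and its atomic decomposition gives $T$ exactly and $a,h$ up to scaling.

\subsection{Performance Guarantee of AtomicLift}

Call $T$ \emph{resolvable at cutoff $f$} if, for all unimodular $s_1,\dots,s_K$, some scalar polynomial $g$ of degree at most $f$ satisfies $g(\tau_k)=s_k$ and $\|g\|_\infty\le1$. No strict inequality or curvature is required.

\begin{theorem}\label{main}
For each $\epsilon\in(0,1)$ there is a constant $C$ with the following property. Let $0<\delta\le1/2$, let $T$ be resolvable at an integer cutoff $f\le(1-\epsilon)2M$, and fix any $a$ and $h$. Let the $b_n$ be independent, with $\E b_nb_n^H=I$. Then AtomicLift succeeds with probability at least $1-\delta$ in each of the following cases.
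\begin{enumerate}
\item[(a)] $\|b_n\|^2\le\mu L$ almost surely for all $n$, and
\[N\ge C\mu KL\log(N/\delta).\]
\item[(b)] $\E\exp(|u^Hb_n|^2/\sigma^2)\le2$ for all $n$ and all unit vectors $u$, and
\[N\ge C\sigma^4K\big(L+\log(N/\delta)\big).\]
\end{enumerate}
The hypothesis on $T$ may be replaced by $\Delta\ge0.64/M$, and $C$ is then a numerical constant.
\end{theorem}

The last sentence follows from \cite[Proposition 2.3]{FG}, by which $T$ is resolvable at cutoff $f$ whenever $f\ge10^3$ and $\Delta\ge1.26/f$. Take $f=\lceil1.97M\rceil$ and $\epsilon=0.01$, noting that a large $C$ forces $M$ to be large.

In \cite{Chi}, coherence $\mu$ means that all entries of $b_n$ have squared modulus at most $\mu$, so (a) covers that model. For Gaussian or Rademacher entries $\sigma$ is a numerical constant. After absorbing $\log(N/K)$, condition (b) then reads $N\gtrsim K(L+\log(K/\delta))$.

\begin{remark}
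Apart from $\epsilon$, the hypothesis on $T$ is necessary. Suppose that $|a_k|=1$ for all $k$ and that $\nu^\star$ solves \eqref{prog} for some $B$. Then no scalar measure with Fourier coefficients $x_n$ has norm below $K$. By the Hahn--Banach theorem, $g\mapsto\sum_k\bar a_kg(\tau_k)$ has norm $K$ on polynomials of degree at most $2M$. A maximizer with $\|g\|_\infty=1$ satisfies $g(\tau_k)=a_k$.
\end{remark}

\begin{remark}\label{nonstat}
When $\Delta\ge0.64/M$, Theorem~\ref{main} also holds for $\nu^\star=\sum_ka_kh_k\delta_{\tau_k}$ with arbitrary nonzero $h_k$, which is the model of \cite{YTW}. Indeed, the interpolant in \cite{FG} is defined by linear equations and so has the form $\sum_ks_kg_k$. Since it is bounded by one for all signs, $\sum_k|g_k|\le1$. Hence the signs may be replaced by unit vectors, and Section~\ref{upper} applies with $V=\C^L$.
\end{remark}

\subsection{Optimality of the Guarantee}

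An estimator is any measurable function of $(B,y)$. We say that \emph{every estimator fails} if, for each estimator, there are $a,h$ for which its output differs from $Z^\star$ with probability greater than $\delta$.

\begin{theorem}\label{converse}
There is a numerical constant $c>0$ with the following property. Let $2\le K\le M$, $0<\delta\le1/2$ and $\tau_k=k/K$, so that $\Delta\ge1/M$. For $\mu\ge1$ with $\mu L\ge2$, there is an isotropic distribution of coherence $\mu$ such that, for i.i.d.\ rows drawn from it:
\begin{enumerate}
\item[(a)] If $N\le c\mu KL\log(N/\delta)$, there are $a,h$ for which, with probability greater than $\delta$, some feasible matrix has smaller atomic norm than $Z^\star$.
\item[(b)] If $N\le c\mu KL\log(KL/\delta)$, every estimator fails.
\end{enumerate}
Moreover, for $L\ge2$:
\begin{enumerate}
\item[(c)] Every estimator fails if $N\le K(L-1)$, whatever the law of $B$. For i.i.d.\ Rademacher entries, every estimator fails if $N\le cK(L+\log(K/\delta))$.
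\end{enumerate}
\end{theorem}

Thus Theorem~\ref{main}(a) is sharp for AtomicLift. It is also sharp among all algorithms when $\mu$ is at most a fixed power of $KL/\delta$, and so is Theorem~\ref{main}(b) for Rademacher subspaces with $L\ge2$. Some restriction on $\mu L$ is needed, because for $\mu L=1$ the data determine $Z^\star$ directly.

\section{Proof of Main Theorem}\label{upper}

Let $V=\C h$ and $u_k=a_kh/\|a_kh\|\in V$. The only property of $T$ and $V$ that we use is the following consequence of resolvability.
\begin{itemize}
\item[(R)] Any unit vectors of $V$ prescribed on $T$ are interpolated by a $V$-valued polynomial of degree at most $f$ and supremum norm one.
\end{itemize}
Put $\kappa=K/N$. Put $\theta=\mu L$ in case (a) and $\theta=\sigma^4$ in case (b). Isotropy gives $\mu\ge1$ and $\sigma\ge1$. By enlarging $C$, we may make $\theta\kappa$, $L\kappa$ and $1/M$ smaller than any given function of $\epsilon$.

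Let $\cP$ be the space of $\C^L$-valued polynomials of degree at most $2M$, and let
\[
\cV=\{R\in\cP:\hat R(n)\in\C b_n\text{ for all }|n|\le2M\}.
\]
We use the standard optimality criterion (cf.\ \cite{Chi,YTW}), proved in Appendix~\ref{appopt}.

\begin{prop}\label{opt}
Suppose that $R\mapsto(R(\tau_k))_k$ maps $\cV$ onto $(\C^L)^K$, and that some $Q\in\cV$ satisfies
\begin{equation}\label{cert}
Q(\tau_k)=u_k\quad(1\le k\le K),\qquad\|Q(\tau)\|<1\quad(\tau\notin T).
\end{equation}
Then AtomicLift succeeds.
\end{prop}

\subsection{Construction of the dual polynomial}

We begin with a certificate in $\cP$, ignoring $B$. A little spare bandwidth lets us replace the bound one in (R) by any nearby smooth envelope. This is proved in Appendix~\ref{appenv}.

\begin{lemma}\label{env}
There is a numerical constant $c_0>0$ such that the following holds under (R). Let $r\ge1$ be an integer and let $\psi\in C^4(\mathbb T)$ be real, with $\|\psi\|_\infty+r^{-4}\|\psi^{(4)}\|_\infty\le c_0$. For any unit vectors $v_k\in V$, there is a polynomial $R$ of degree at most $f+2r$ with
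\[
\|R(\tau)\|\le1+\psi(\tau)\quad(\tau\in\mathbb T),\qquad R(\tau_k)=(1+\psi(\tau_k))v_k.
\]
\end{lemma}

Call a function \emph{flat} if it and its derivative vanish on $T$. Set $\rho(\tau)=\min\{1,N^2\operatorname{dist}(\tau,T)^2\}$. Appendix~\ref{appdet} deduces the next lemma from Lemma~\ref{env}.

\begin{lemma}\label{det}
There are constants $\alpha\in(0,1]$ and $A\ge1$ depending only on $\epsilon$, a linear map $\Pi:\cP\to\cP$, and $\bar Q\in\cP$, such that:
\begin{enumerate}
\item[(i)] $\Pi R-R$ is flat, $\|\Pi R\|_\infty\le A\|R\|_\infty$ and $\|\Pi R\|_1\le A\kappa\|R\|_\infty$ for all $R\in\cP$;
\item[(ii)] $\bar Q(\tau_k)=u_k$, $\|\bar Q(\tau)\|\le1-\alpha\rho(\tau)$ for all $\tau$, and $\|\bar Q\|_1\le A\kappa$.
\end{enumerate}
\end{lemma}

To move $\bar Q$ into $\cV$, we define linear maps $G_n:\cP\to\cP$ for $-2M\le n\le2M+1$. The map $G_n$ will depend only on the rows $b_m$ with $m<n$, and will satisfy
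\begin{equation}\label{inv}
G_nR-R\text{ is flat},\qquad\widehat{G_nR}(m)\in\C b_m\quad(m<n).
\end{equation}
Let $G_{-2M}$ be the identity. Given $G_n$, define the $L\times L$ matrix $H_n$ by letting $H_nv$ be the $n$th Fourier coefficient of $G_n\Pi(e_nv)$. If $I-H_n$ is singular, the construction stops. Otherwise set
\begin{align}
U_nv&=e_n\tilde v-G_n\Pi(e_n\tilde v),\qquad\tilde v=(I-H_n)^{-1}v,\label{U}\\
G_{n+1}R&=G_nR+U_n(b_nb_n^H-I)z_n(R),\qquad z_n(R)=\widehat{G_nR}(n).\label{G}
\end{align}
The polynomial $U_nv$ is flat. Its $n$th coefficient is $v$, and its $m$th coefficient lies in $\C b_m$ for $m<n$. Hence the $n$th coefficient of $G_{n+1}R$ is $b_nb_n^Hz_n(R)$, and \eqref{inv} holds at $n+1$. Our certificate will be $Q=G_{2M+1}\bar Q$.

By isotropy, the increment in \eqref{G} has conditional mean zero. Its size depends on the polynomials $G_n\Pi(e_nv)$, which obey the same recursion. We therefore control all of them together.

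\subsection{Invertibility of $I-H_n$}

The next lemma, proved in Appendix~\ref{appfin}, reduces the task to finitely many polynomials.

\begin{lemma}\label{finite}
In case (a), it suffices to treat rows $b_n$ that each take at most $L^2+1$ values.
\end{lemma}

In case (a), let $S_n$ be the support of $b_n$, and let $\mathcal U_n$ consist of the coordinate vectors and the normalized nonzero elements of $S_n$. In case (b), let $S_n=\C^L$, and let $\mathcal U_n$ consist of the coordinate vectors and a $1/2$-net of the unit sphere with at most $25^L$ points. Define
\[
\mathcal R=\{\bar Q\}\cup\{\Pi(e_nu):|n|\le2M,\ u\in\mathcal U_n\}.
\]
For each $R$ we record both $G_nR$ and its coefficients, freezing each coefficient just before its row is revealed:
\[
X_n(R)=\Big(G_nR,\ \big(\widehat{G_{\min(m,n)}R}(m)\big)_{|m|\le2M}\Big).
\]
Let $\Upsilon$ be a grid of $4N$ equispaced points. On such pairs we use the norm
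\[
\|(R,z)\|_*=\max\Big\{\max_{\tau\in\Upsilon}\|R(\tau)\|,\ \ \kappa^{-1}\max_m\|z_m\|,\ \ \kappa^{-1/2}\Big(\sum_m\|z_m\|^2\Big)^{1/2}\Big\}.
\]
It is the maximum of $5N+1$ Euclidean seminorms. Since $\|\hat R(m)\|\le\|R\|_1$ and $\sum_m\|\hat R(m)\|^2\le\|R\|_1\|R\|_\infty$, Lemma~\ref{det} gives $\|X_{-2M}(R)\|_*\le A$ for $R\in\mathcal R$. By \eqref{G},
\begin{equation}\label{incr}
X_{n+1}(R)-X_n(R)=D_n(b_nb_n^H-I)z_n(R),
\end{equation}
where $D_nv=\big(U_nv,\ (\mathbf 1_{\{m>n\}}\widehat{U_nv}(m))_m\big)$.

Put $\eta=\alpha/20$. Call a time $n$ \emph{good} if $G_n$ is defined and
\[
\|X_n(R)-X_{-2M}(R)\|_*\le\eta\quad\text{for all }R\in\mathcal R.
\]
At a good time, $\|X_n(R)\|_*\le2A$ for all $R\in\mathcal R$.

\begin{lemma}\label{step}
Assume $8A^2L\kappa\le1$. If $n\le2M$ is good, then $\|H_n\|\le1/2$, and $\|D_nv\|_*\le7A\|v\|$ for all $v\in S_n$.
\end{lemma}

\begin{proof}
The seminorm $|v|_n=\|X_n(\Pi(e_nv))\|_*$ is at most $2A$ on $\mathcal U_n$. Therefore
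\[
|v|_n\le2A\sqrt L\,\|v\|\quad(v\in\C^L),\qquad|v|_n\le4A\|v\|\quad(v\in S_n).
\]
The vector $H_nv$ is one of the coefficients recorded in $X_n(\Pi(e_nv))$. Thus $\|H_n\|\le2A\sqrt L\kappa\le1/2$. It follows that $\|\tilde v\|\le2\|v\|$ and $\|\tilde v-v\|\le4A\sqrt L\kappa\|v\|$, so
\[
|\tilde v-v|_n\le8A^2L\kappa\|v\|\le\|v\|.
\]
For $v\in S_n$, \eqref{U} now gives $\|D_nv\|_*\le\|\tilde v\|+|\tilde v|_n\le(3+4A)\|v\|$.
\end{proof}

\subsection{Certifying \eqref{cert}}

We need a Bernstein inequality for Hilbert-space martingales, of the kind in \cite{Pinelis}. Appendix~\ref{appmart} proves a form that covers both of our cases. Write $\mathcal E_s=\{\max_n\|b_n\|^2\le s^2/(16\kappa)\}$.

\begin{lemma}\label{mart}
Let $\Lambda_n$ be linear maps from $\C^L$ to a finite-dimensional Hilbert space, and let $z_n\in\C^L$. Suppose that $\Lambda_n$ and $z_n$ depend only on $(b_m)_{m<n}$, and that always
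\[
\|\Lambda_nv\|\le\|v\|\quad(v\in S_n),\qquad\|z_n\|\le\kappa,\qquad\sum_n\|z_n\|^2\le\kappa.
\]
If $0<s\le1$ and $16\theta\kappa\le s^2$, then
\[
\PP\Big(\mathcal E_s\cap\Big\{\max_n\Big\|\sum_{m\le n}\Lambda_m(b_mb_m^H-I)z_m\Big\|>s\Big\}\Big)\le2\exp\Big(-\frac{s^2}{128\,\theta\kappa}\Big).
\]
\end{lemma}

Let $\zeta$ be the first time that is not good, with $\zeta=\infty$ if there is none. The event $\{n<\zeta\}$ depends only on $(b_m)_{m<n}$. Fix $R\in\mathcal R$. The vectors $z_m(R)$ with $m\le n$ are among the coefficients recorded in $X_n(R)$. Taking the last $n\le2M$ with $n<\zeta$, we get
\[
\max_{m<\zeta}\|z_m(R)\|\le2A\kappa,\qquad\sum_{m<\zeta}\|z_m(R)\|^2\le4A^2\kappa.
\]
By Lemma~\ref{step}, we may apply Lemma~\ref{mart} in each of the $5N+1$ seminorms to $D_n/(7A)$ and $z_n(R)/(2A)$, both set to zero for $n\ge\zeta$. Take $s=\eta/(14A^2)$.

If $\zeta$ is finite, then $G_\zeta$ is defined, again by Lemma~\ref{step}. So the sum of the increments \eqref{incr} exceeds $\eta$ for some $R\in\mathcal R$ and some seminorm. Hence
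\begin{equation}\label{union}
\PP(\zeta<\infty)\le2(5N+1)|\mathcal R|\exp\Big(-\frac{s^2N}{128\,\theta K}\Big)+\PP(\mathcal E_s^c).
\end{equation}
In case (a), $\mathcal E_s$ always holds and $|\mathcal R|\le1+N(L^2+L+1)\le4N^3$. In case (b), $|\mathcal R|\le3N\,25^L$. Also $\|b_n\|$ is at most twice the maximum of $|u^Hb_n|$ over the net, so
\[
\PP(\mathcal E_s^c)\le2N\,25^L\exp\big(-s^2N/(64\sigma^2K)\big).
\]
In both cases \eqref{union} is at most $\delta$ when $C$ is large enough.

Suppose now that $\zeta=\infty$. By \eqref{inv}, $G_{2M+1}$ maps $\cP$ into $\cV$ and preserves values on $T$. As $K\le N$, elements of $\cP$ take arbitrary values on $T$. This gives the surjectivity in Proposition~\ref{opt}.

The polynomial $Q-\bar Q$ is flat and has norm at most $\eta$ on $\Upsilon$. Bernstein's inequality gives $\|Q-\bar Q\|_\infty\le2\eta$, and then $\|(Q-\bar Q)''\|_\infty\le2\pi^2N^2\eta$. Taylor's formula at the nearest spike yields $\|Q(\tau)-\bar Q(\tau)\|\le10\eta\rho(\tau)$. Therefore $Q(\tau_k)=u_k$ and
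\[
\|Q(\tau)\|\le1-\tfrac12\alpha\rho(\tau)\qquad(\tau\in\mathbb T).
\]
This proves \eqref{cert} and Theorem~\ref{main}. \hfill$\square$

\section{Proof of the Converse}\label{lower}

Let $\omega_1,\dots,\omega_L$ be the columns of the $L\times L$ Fourier matrix with unimodular entries. Put $p=1/(\mu L)\le1/2$. Let $b_n$ equal each $\sqrt\mu\,\omega_l$ with probability $p$, and zero otherwise. This law is isotropic with coherence $\mu$. For $h=\omega_1/\sqrt L$, the data reveal $x_n$ only on
\[
\Omega=\{n:b_n^Hh\ne0\},
\]
which contains each index independently with probability $p$. Since $\tau_k=k/K$, the sequence $x_n$ is $K$-periodic.

\subsection{Missed residue classes}

Each class modulo $K$ has at most $2N/K$ indices. It is therefore missed by $\Omega$ with probability at least $(1-p)^{2N/K}\ge\exp(-4pN/K)$, independently of the other classes. If
\begin{equation}\label{coupon}
pN\le\tfrac18K\log(K/\delta),
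\end{equation}
this probability is at least $\sqrt{\delta/K}$. Some class is then missed with probability at least
\begin{equation}\label{miss}
1-\exp(-\sqrt{K\delta})\ge1-\exp(-2\delta)>\delta.
\end{equation}

\subsection{Arbitrary estimators}

Fix one of $a,h$ and draw the other from a standard complex Gaussian law. Given $B$, the data are linear in the Gaussian vector. If this linear map has a nontrivial kernel, the conditional law of $Z^\star$ given $(B,y)$ has no atoms, and any estimator is wrong almost surely. By averaging, every estimator fails as soon as a kernel occurs with probability greater than $\delta$.

For $h=\omega_1/\sqrt L$, a missed class gives a kernel in $a$. So \eqref{coupon} makes every estimator fail.

Next fix $a_k=1$, so that $x_n=0$ unless $K$ divides $n$. There is a kernel in $h$ if some $\sqrt\mu\,\omega_l$ does not occur among these rows. Multinomial counts are negatively associated \cite{JP}, so the probability that all $L$ counts are positive is at most the product of the individual probabilities. The computation in \eqref{miss} then applies with $L$ in place of $K$, provided $L\ge2$ and $pN\le\frac18K\log(L/\delta)$. Using the larger of $K$ and $L$ proves (b).

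If $N\le K(L-1)$, at most $L-1$ indices are divisible by $K$, so there is a kernel in $h$ for every $B$. For Rademacher entries and $h=(1,1,0,\dots,0)^T$, the set $\Omega$ is as above with $p=1/2$, and \eqref{coupon} applies. These two facts prove (c).

\subsection{AtomicLift}

Take $h=\omega_1/\sqrt L$ and the chirp $a_k=e(k(k+\iota)/(2K))$, where $\iota\in\{0,1\}$ has the parity of $K$. This sequence is $K$-periodic and its nontrivial cyclic autocorrelations vanish. Hence $|x_n|=\sqrt K$ for all $n$.

The polynomial $K^{-1}\sum_ka_k\Phi_K(\tau-\tau_k)$ interpolates the $a_k$ and is bounded by one, so $\|Z^\star\|_{\mathcal A}=K$. It suffices to find a scalar measure $\nu$ with
\begin{equation}\label{better}
\hat\nu(n)=x_n\quad(n\in\Omega),\qquad\|\nu\|_{\TV}<K,
\end{equation}
since $h\nu$ is then feasible in \eqref{prog}.

If $\Omega$ misses the class of $n_0$, use the amplitudes $a_k-K^{-1}x_{n_0}e(n_0\tau_k)$ on $T$. This changes $x$ only on that class. The squared moduli of the new amplitudes sum to $K-1$, so \eqref{better} holds by Cauchy--Schwarz. The next lemma, proved in Appendix~\ref{appriesz}, covers the case where $N$ is much larger than $K$.

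\begin{lemma}\label{riesz}
There is a numerical constant $N_0\ge1$ such that, if $N\ge N_0$, $2\le K\le N^{1/8}$ and $pN\le K(\log N)/768$, then a measure satisfying \eqref{better} exists with probability at least $3/4$.
\end{lemma}

Assume $pN\le cK\log(N/\delta)$ with $c$ small. If $N\le N_0(K/\delta)^8$, then $\log(N/\delta)$ is at most a numerical multiple of $\log(K/\delta)$, and \eqref{coupon} holds. Otherwise $N\ge N_0$, $K\le N^{1/8}$ and $\log(N/\delta)\le2\log N$, so Lemma~\ref{riesz} applies. This proves (a). \hfill$\square$

\section{Conclusions}\label{concl}

In the model of \cite{Chi}, with $K\ge2$ and $\mu L\ge2$, the worst-case sample complexity of AtomicLift has order $\mu KL\log(\mu KL/\delta)$. No algorithm reaches $K+L$ without further assumptions on the signal.

Some questions remain. For exactly Gaussian subspaces with $L\ll\log K$, we do not know whether the term $K\log K$ can be removed. Theorem~\ref{converse}(c) shows that a proof would have to use more than sub-Gaussian tails. Our guarantee also concerns one fixed signal and noiseless data. We have not proved uniform or noisy versions at the same sample size.

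\appendices

\section{Proof of Proposition~\ref{opt}}\label{appopt}

If $R\in\cV$ has coefficients $q_nb_n$, then $\int R^Hd\nu=\sum_n\bar q_ny_n$ for every feasible $\nu$. Hence
\[
\|\nu^\star\|_{\TV}=\re\int Q^Hd\nu\le\int\|Q\|\,d|\nu|\le\|\nu\|_{\TV}.
\]
Equality forces $\nu$ to be supported on $T$. Then $\nu-\nu^\star$ is supported on $T$ and annihilates $\cV$, so it vanishes by surjectivity. \hfill$\square$

\section{Proof of Lemma~\ref{env}}\label{appenv}

Let $\cC_d$ be the set of continuous $\chi\ge0$ with the following property: for all unit vectors $v_k\in V$, some $V$-valued polynomial $R$ of degree at most $d$ satisfies $\|R\|\le\chi$ pointwise and $R(\tau_k)=\chi(\tau_k)v_k$. This is a convex cone, and $1\in\cC_f$ by (R). It is closed under uniform limits, because the polynomials lie in a finite-dimensional space. Moreover, for any scalar polynomial $g$,
\begin{equation}\label{mult}
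\chi\in\cC_d,\quad\deg g\le r\quad\Longrightarrow\quad|g|\chi\in\cC_{d+r}.
\end{equation}
To see this, divide each $v_k$ by the phase of $g(\tau_k)$, taken to be one at a zero, then interpolate and multiply by $g$. We must show that $1+\psi\in\cC_{f+2r}$.

The $l$th Fourier coefficient of $|1-e(t)|$ is $4/(\pi(1-4l^2))$. So for every integer $l$ and real $\vartheta$,
\[
\frac\pi4\int_0^1|1-e(r\tau-t)|\,\big(1-\cos(2\pi lt+\vartheta)\big)\,dt=1+\frac{\cos(2\pi lr\tau+\vartheta)}{4l^2-1}.
\]
By \eqref{mult}, the left side is in $\cC_{f+r}$. With $\gamma_l=|4l^2-1|$, we obtain $\gamma_l\pm\cos(2\pi lr\tau+\vartheta)\in\cC_{f+r}$. For real $g$ of degree at most $r$, a second use of \eqref{mult} shows that
\[
\gamma_l\|g\|_\infty+g\cos(2\pi lr\tau+\vartheta)=\frac12\sum_\pm(\|g\|_\infty\pm g)\big(\gamma_l\pm\cos(2\pi lr\tau+\vartheta)\big)
\]
belongs to $\cC_{f+2r}$. Splitting a complex $g$ into real and imaginary parts gives
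\begin{equation}\label{block}
2\gamma_l\|g\|_\infty+\re(g\,e_{lr})\in\cC_{f+2r}.
\end{equation}

Now let $\psi_l=(e_{lr}\Phi_r)*\psi$. It has the form $g\,e_{lr}$ with $\deg g<r$, and so do its derivatives. For any function of this form, Bernstein's inequality gives $\|(g\,e_{lr})'\|_\infty\ge2\pi(|l|-1)r\|g\|_\infty$. Since $\|\Phi_r\|_1=1$, we get
\[
\|\psi_l\|_\infty\le\|\psi\|_\infty,\qquad\|\psi_l\|_\infty\le\frac{\|\psi^{(4)}\|_\infty}{(2\pi(|l|-1)r)^4}\quad(|l|\ge2).
\]
Thus $\sum_l\psi_l$ converges uniformly. Its sum is $\psi$, because the triangular Fourier multipliers add up to one. Also $2\sum_l\gamma_l\|\psi_l\|_\infty\le1$ if $c_0$ is small. Summing \eqref{block} over $l$ and adding a nonnegative constant finishes the proof. \hfill$\square$

\section{Proof of Lemma~\ref{det}}\label{appdet}

Here $C_1$ denotes a constant depending only on $\epsilon$, which may change from line to line. Let $r=\lfloor(2M-f)/5\rfloor$, so that $r\ge\epsilon N/25$ for large $M$. If $K\ge2$, interpolating opposite vectors at two spikes and applying Bernstein's inequality gives $\Delta\ge1/(\pi f)\ge1/(2N)$.

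Fix a smooth $\beta_0$ supported in $(-1/4,1/4)$, with $\beta_0(0)=1$ and $0\le\beta_0(t)\le1-t^2$ on that interval. Put $\beta_1(t)=t\beta_0(t)$, and define on $\mathbb T$
\[
\beta_{k,i}(\tau)=\beta_i(N(\tau-\tau_k)),\qquad w=1-\sum_k\beta_{k,0}.
\]
Bumps at different spikes have disjoint supports, so $w\ge\rho$ and $w=0$ on $T$. There is $\alpha_0\in(0,1]$, depending only on $\epsilon$, such that Lemma~\ref{env} applies to each $\alpha_0\beta_{k,i}$ and to $-\alpha_0w$.

\emph{Part (i).} Apply Lemma~\ref{env} to $\alpha_0\beta_{k,i}$, with the same unit vector $u\in V$ at every spike, and call the result $R_{k,i}$. The real polynomial $g_{k,i}=\re(u^HR_{k,i})$ is at most $1+\alpha_0\beta_{k,i}$, with equality on $T$. The difference of these two functions is therefore flat. Define
\[
\phi_{k,i}(\tau)=\frac{g_{k,i}(\tau)-1}{\alpha_0}\cdot\frac{\Phi_r(\tau-\tau_k)}{r}.
\]
It has degree at most $f+3r$. Since $\Phi_r(0)=r$ and $\Phi_r'(0)=0$, the function $\phi_{k,i}-\beta_{k,i}$ is flat. By $|g_{k,i}|\le2$, \eqref{fejer} and the separation,
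\[
\Big\|\sum_k|\phi_{k,i}|\Big\|_\infty\le C_1,\qquad\|\phi_{k,i}\|_1\le C_1/N.
\]
Set $\Pi R=\sum_k\big(\phi_{k,0}R(\tau_k)+\phi_{k,1}R'(\tau_k)/N\big)$. Then $\Pi R-R$ is flat, and
\begin{equation}\label{Pi}
\|\Pi R\|_\infty+\kappa^{-1}\|\Pi R\|_1\le C_1\max_k\big(\|R(\tau_k)\|+\|R'(\tau_k)\|/N\big).
\end{equation}
Bernstein's inequality gives (i).

\emph{Part (ii).} Lemma~\ref{env} gives $Q_1$ of degree at most $f+2r$ with $Q_1(\tau_k)=u_k$ and $\|Q_1\|\le1-\alpha_0\rho$ pointwise. It remains to localize $Q_1$. For a small $\xi\in(0,1)$, let $\chi$ be the convolution of $\Phi_r$ with the indicator of
\[
\{\tau:\operatorname{dist}(\tau,T)\le1/N+1/(\xi r)\}.
\]
Then $0\le\chi\le1$ and $\|\chi\|_1\le C_1\kappa/\xi$. By \eqref{fejer}, $1-\chi\le\xi$ on $T_{\rm near}=\{\operatorname{dist}(\cdot,T)\le1/N\}$. Define
\[
E=(1-\chi)^3Q_1,\qquad\bar Q=Q_1-E+\Pi E.
\]
Both have degree at most $f+5r\le2M$, and $\bar Q(\tau_k)=u_k$.

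For $i\le2$, every term of $E^{(i)}$ contains an undifferentiated factor $1-\chi$. Hence $\|E^{(i)}\|\le C_1\xi N^i$ on $T_{\rm near}$, and \eqref{Pi} gives $\|\Pi E\|_\infty\le C_1\xi$. Since $\Pi E-E$ is flat, Bernstein's inequality and Taylor's formula give $\|\Pi E-E\|\le C_1\xi\rho$ on $T_{\rm near}$. Outside $T_{\rm near}$ we have $\rho=1$ and $\|Q_1-E\|\le\|Q_1\|$. In both regions,
\[
\|\bar Q\|\le1-(\alpha_0-C_1\xi)\rho.
\]
Choose $\xi$ with $C_1\xi\le\alpha_0/2$, and put $\alpha=\alpha_0/2$. Finally, $\|Q_1-E\|\le3\chi$ pointwise, so $\|\bar Q\|_1\le C_1\kappa/\xi$. \hfill$\square$

\section{Proof of Lemma~\ref{finite}}\label{appfin}

The isotropic probability measures on the ball $\{\|b\|^2\le\mu L\}$ form a convex set that is compact and metrizable in the weak topology. By Choquet's theorem \cite{Phelps}, each point of such a set is a mixture of its extreme points.

An extreme point $F$ has at most $L^2+1$ support points. Otherwise there are $L^2+2$ disjoint sets of positive measure. The conditions $\int g\,dF=0$ and $\int g\,bb^HdF=0$ are $L^2+1$ real linear equations, so some nonzero real combination $g$ of the indicators of these sets satisfies them. Then $F$ is the midpoint of the isotropic laws $(1\pm tg)F$ for small $t$, a contradiction.

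Draw an extreme point independently for each $n$ and condition on these draws. The rows remain independent, isotropic and bounded as before. A bound on the conditional failure probability therefore gives the same unconditional bound. \hfill$\square$

\section{Proof of Lemma~\ref{mart}}\label{appmart}

Write $\E_n$ for expectation given $(b_m)_{m<n}$. We first prove a scalar bound. Let $w_n$ depend only on these earlier rows and satisfy $|w_n^Hv|\le\|v\|$ on $S_n$. Put $\xi_n=\re(w_n^Hb_nb_n^Hz_n)$. We claim that
\begin{equation}\label{mom}
\E_n|\xi_n|^q\le q!\,\theta\|z_n\|^2(\theta\kappa)^{q-2},\qquad q=2,3,\dots
\end{equation}
In case (a), this follows from $|\xi_n|\le\sqrt\theta\,|b_n^Hz_n|\le\theta\kappa$ and isotropy. In case (b), $\|w_n\|\le1$. For $z_n\ne0$, the arithmetic--geometric mean inequality and Cauchy--Schwarz give $\E_n\exp(|\xi_n|/(\sigma^2\|z_n\|))\le2$. Thus $\E_n|\xi_n|^q\le q!(\sigma^2\|z_n\|)^q$, which implies \eqref{mom}.

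For $0\le\lambda\le1/(2\theta\kappa)$, summing the exponential series gives
\[
\E_n\exp\big(\lambda(\xi_n-\E_n\xi_n)\big)\le\exp(2\lambda^2\theta\|z_n\|^2).
\]
Apply Markov's inequality to the resulting exponential supermartingale, with $\lambda=t/(4\theta\kappa)$. Since $\sum_n\|z_n\|^2\le\kappa$,
\begin{equation}\label{scalar}
\PP\Big(\sum_n(\xi_n-\E_n\xi_n)\ge t\Big)\le\exp\Big(-\frac{t^2}{8\theta\kappa}\Big),\qquad0<t\le2.
\end{equation}

Now let $d_n=\Lambda_n(b_nb_n^H-I)z_n$ and $Y_n=\sum_{m<n}d_m$. Set $z_n=0$ from the first time that $\|Y_n\|>s$, so that we need only bound the final value $Y$. Take $w_n=\Lambda_n^HY_n/s$ before that time and $w_n=0$ from then on. Expanding the square gives
\[
\|Y\|^2=2s\sum_n(\xi_n-\E_n\xi_n)+\sum_n\|d_n\|^2.
\]
By \eqref{scalar}, the first term is below $s^2/2$ except with probability $\exp(-s^2/(128\theta\kappa))$. Applying \eqref{scalar} with $w_n=z_n/\kappa$ and $t=1$ shows that $\sum_n|b_n^Hz_n|^2\le2\kappa$, except with probability $\exp(-1/(8\theta\kappa))$.

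We also have $\|\Lambda_nz_n\|^2\le\theta\|z_n\|^2$. This is immediate in case (b). In case (a) it follows from $\Lambda_nz_n=\E_n[(\Lambda_nb_n)\,b_n^Hz_n]$. Thus on $\mathcal E_s$, outside the two exceptional events,
\[
\sum_n\|d_n\|^2\le2\sum_n\|b_n\|^2|b_n^Hz_n|^2+2\theta\kappa\le\frac{s^2}4+\frac{s^2}8,
\]
and so $\|Y\|<s$. \hfill$\square$

\section{Proof of Lemma~\ref{riesz}}\label{appriesz}

Put $J=\lfloor N/(60K)\rfloor$ and $N'=60KJ\le N$. We construct $\nu$ on the grid of multiples of $1/N'$, so both $\hat\nu(n)$ and $x_n$ depend only on $n$ modulo $N'$.

The residues modulo $N'$ are hit by $\Omega$ independently, each with probability at most $1-\exp(-4pN/N')$. We can therefore couple $\Omega$ modulo $N'$ to lie inside an i.i.d.\ uniform sample of residues whose size is Poisson with mean $4pN$. With probability at least $7/8$, this size is at most
\[
m=\lfloor32pN\rfloor\le K(\log N)/24.
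\]
So it suffices to find, with probability at least $7/8$, a measure of norm below $K$ that matches $x$ at $m$ independent uniform residues $n_1,\dots,n_m$.

Let $P=1+\sqrt{2/K}\,(\Phi_5-1)$. This is a nonnegative polynomial of degree four, with
\[
\hat P(0)=1,\qquad\hat P(1)=\tfrac45\sqrt{2/K},\qquad\textstyle\int P^2=1+4.8/K.
\]
Set $\lambda=\sqrt K/\hat P(1)=5K/(4\sqrt2)<8K/9$, and write $x_n=\sqrt K\,e(\vartheta_n)$ with $\vartheta_n$ $K$-periodic. For integers $5J\le i<6J$, define
\[
t_{il}=\frac{n_li}{N'}+\vartheta_{n_l},\qquad W_i=\prod_{l=1}^mP(t_{il}),\qquad\nu_0=\frac\lambda J\sum_iW_i\,\delta_{i/N'}.
\]

Conditioning on $n_l$ modulo $K$ shows that $\E\,e(qt_{il}+q't_{i'l})=0$ for integers $q,q'$, unless $60J$ divides $qi+q'i'$. This divisibility fails when $i\ne i'$, $|q|,|q'|\le5$ and $(q,q')\ne(0,0)$. Indeed, $|qi+q'i'|<60J$, and $i/i'\in(5/6,6/5)\setminus\{1\}$ is not a ratio of two integers between $1$ and $5$. It also fails when $q'=0$ and $1\le|q|\le8$.

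By independence over $l$, the variables $W_i$ are therefore uncorrelated with mean one. For each fixed $l$, the variables $W_ie(-t_{il})$ are uncorrelated with mean $\hat P(1)$. All of them have second absolute moment $(1+4.8/K)^m\le N^{1/5}$. Since
\[
\hat\nu_0(n_l)-x_{n_l}=\lambda\,e(\vartheta_{n_l})\Big(\frac1J\sum_iW_ie(-t_{il})-\hat P(1)\Big),
\]
each of $|\hat\nu_0(n_l)-x_{n_l}|$ and $\big|\|\nu_0\|_{\TV}-\lambda\big|$ has expectation at most $\lambda N^{1/10}J^{-1/2}$.

For each distinct $n_l$, add to $\nu_0$ the function $(x_{n_l}-\hat\nu_0(n_l))e_{n_l}$ times the uniform probability measure on the grid. The resulting measure $\nu$ matches $x$ at all the $n_l$, and
\[
\E(\|\nu\|_{\TV}-\lambda)_+\le(m+1)\lambda N^{1/10}J^{-1/2}.
\]
By Markov's inequality and $K\le N^{1/8}$,
\[
\PP(\|\nu\|_{\TV}\ge K)\le8(m+1)N^{1/10}J^{-1/2}=O\big(N^{1/8+1/10-7/16}\log N\big).
\]
This is at most $1/8$ for $N\ge N_0$. \hfill$\square$

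\end{document}
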